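\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{A Short Analysis of Online Scheduling of Bounded Length Jobs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Weighted jobs with deadlines arrive online at a single machine, which may
preempt and resume them, and which earns the weight of each job finished on
time. D\"urr, Je\.z and Nguyen proved that the deterministic competitive ratio
is $\Theta(k/\log k)$ if processing times are \emph{at most} $k$, and lies
between $3\sqrt3/2\approx2.598$ and $5$ if they are \emph{exactly} $k\ge2$.
We give a short, self-contained proof. Both upper bounds follow from one
threshold argument, and the lower bound for equal lengths follows from an
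explicit formula for the weights. The bounds also become sharper: the first
ratio is $(1+o(1))k/\ln k$, and the second lies between $R_k$ and $R_k+1$ for
explicit numbers $3\sqrt3/2\le R_k<4$.
\end{abstract}

\section{Introduction}

A network link that carries cells of a fixed size has to split longer packets
into several cells. It may interleave cells of different packets, but a packet
is useful only if all of it is sent in time. Under overload the link must
choose which packets to give up, without knowing what will arrive next.

In scheduling terms, finitely many jobs arrive at a single machine. Job $j$
becomes known at its release time $r_j$, and has a processing time $p_j$, a
deadline $d_j$ and a weight $w_j>0$. All these numbers except the weight are
integers. In each \emph{step} $t$, that is, in the interval $[t,t+1)$, the
machine processes at most one job. It earns $w_j$ if it gives $p_j$ steps, not
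necessarily consecutive, to job $j$ between times $r_j$ and $d_j$. We write
$\ALG$ for the gain of an online algorithm and $\OPT$ for the best offline
gain. The algorithm is \emph{$c$-competitive} if $\OPT\le c\cdot\ALG$ on every
instance. All algorithms in this paper are deterministic.

\subsection{Our results}

We reprove all four bounds in the main theorem of D\"urr, Je\.z and
Nguyen~\cite{DJN}. For $k\ge2$ define
\[
  F_k(u)=\frac{u^{2-1/k}}{u-1},\qquad R_k=\min_{u>1}F_k(u).
\]
Differentiation shows that the minimum is attained at $u_k=(2k-1)/(k-1)$. Thus
$R_2=3\sqrt3/2$ and $R_k\to4$. Also $R_2\le R_k<4$, because $F_k\ge F_2$ and
$F_k(2)<4$.

\begin{itemize}
\item For processing times at most $k$, there is a $(1+o(1))k/\ln k$-competitive
  algorithm (Theorem~\ref{thm:bounded}), and for $k\ge16$ no algorithm has ratio
  below $k/\ln k$ (Theorem~\ref{thm:bounded-lb}). The corresponding bounds
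  in~\cite{DJN} are $(3+o(1))k/\ln k$ and $k/\ln k-o(1)$.
\item For processing times equal to $k\ge2$, there is an algorithm with ratio at
  most $R_k+1<5$ (Theorem~\ref{thm:equal}).
\item In the same case, no algorithm has ratio below $R_k\ge3\sqrt3/2$
  (Theorem~\ref{thm:equal-lb}).
\end{itemize}

The upper bounds in~\cite{DJN} use two different charging schemes. One divides
the units of the optimal schedule into three types by means of critical times.
The other assigns jobs to blocks of time by a marking procedure, which is
justified by tracing back through an earliest-deadline-first schedule. We
replace both by Lemma~\ref{lem:threshold}, which assigns no job of the optimum
to a job of the algorithm. Its applications use only one fact about the optimal
schedule: the work done in an interval is at most the length of that interval.
In the lower bound for equal lengths, a closed formula replaces the study of a
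third-order recurrence.

\subsection{Related work}

\begin{description}
\item[Bounded processing times.]
  Ting~\cite{Ting} proved the lower bound $k/(2\ln k)-1$, together with an upper
  bound of the same order for broadcast scheduling with restarts. Priorities that
  are exponential in the remaining processing time, and the observation that
  they grow geometrically between completions, come from~\cite{DJN}. We change
  the algorithm only by letting each job have its own base. The instance in our
  appendix is that of~\cite{DJN} with slightly different weights.
\item[Equal processing times.]
  The journal version~\cite{DJNj} extends the bound $5$ to a bound in terms of
  the ratio of the extreme processing times; our comparisons of proofs refer
  to~\cite{DJN}. Nguyen~\cite{Thang} improved $5$ to about $4.24$ with another
  algorithm. For large $k$ that is better than $R_k+1$, and we do not reprove
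  it. For $k=1$ the optimal ratio is the golden ratio~\cite{VCJS}.
\item[Intervals and restarts.]
  Woeginger~\cite{Woeginger} showed that $4$ is the optimal ratio for weighted
  intervals of equal length in continuous time. His analysis pays for a
  geometric chain of jobs and for one more job that overhangs its end. Borodin,
  He and Mottu~\cite{BHM} use this accounting for jobs with slack, against a
  non-preemptive optimum. The longest job in our Lemma~\ref{lem:fit} plays the
  part of the overhanging job. Integration over a threshold is also a standard
  device, familiar from the greedy algorithm for matroids.
\end{description}

\section{Preliminaries}

We assume $r_j+p_j\le d_j$, since other jobs are useless. Let $q_j(t)$ be the
algorithm's remaining processing time for $j$ at time $t$. The job is
\emph{pending} if $r_j\le t$ and $0<q_j(t)\le d_j-t$. Its \emph{start window} is
the nonempty interval of steps
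\[
  W_j=\{r_j,\dots,d_j-p_j\}.
\]
A nonempty set $S$ of jobs \emph{fits} an interval $I$ of steps if some schedule
completes all of $S$, and $W_j\subseteq I$ for every $j\in S$.

\begin{lemma}\label{lem:fit}
If $S$ fits $I$ and $h$ is a longest job of $S$, then
$\sum_{j\in S\setminus\{h\}}p_j\le|I|-1$.
\end{lemma}
\begin{proof}
Let $I=\{s,\dots,e\}$. Each $j\in S$ has $r_j\ge s$ and $d_j\le e+p_j\le e+p_h$.
Hence $\sum_{j\in S}p_j\le e+p_h-s$.
\end{proof}

Both of our algorithms have the following form. Each job $j$ has a \emph{rate}
$\beta_j$, and all rates are at least some $\beta>1$. In step $t$ the algorithm
runs a pending job with the highest \emph{priority}
\[
  w_j\,\beta_j^{\,1-q_j(t)}.
\]
As a job is processed, its priority rises from $w_j/f_j$ to $w_j$, where
$f_j=\beta_j^{\,p_j-1}$.

Let $y(t)$ be the priority of the job run in step $t$, or $0$ if no job is
pending. Call a step \emph{closing} if the algorithm completes a job in it. We
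use two properties of $y$.
\begin{description}
\item[Growth:] If step $t$ completes job $i$, then $y(t)=w_i$. If step $t$ is not
  closing, then $y(t+1)\ge\beta y(t)$, because the job that was run, if any,
  stays pending and has its priority multiplied by its rate.
\item[Covering:] If the algorithm never completes $j$, then $y(t)\ge w_j/f_j$ for
  all $t\in W_j$, because $j$ is pending throughout $W_j$.
\end{description}
Since $y$ is eventually zero, growth implies that it is zero after the last
closing step, and we disregard those steps. For any other step $t$, let $a(t)$
be the least $m\ge0$ such that step $t+m$ is closing.

The next lemma is the core of the analysis. It cuts the graph of $y$
horizontally, and so reduces competitiveness to an inequality in which no
weights appear.

\begin{lemma}\label{lem:threshold}
Let $c_0,c_1,\dots\ge0$, and call $c_{a(t)}$ the \emph{price} of step $t$.
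Suppose that
\begin{equation}\label{eq:price}
  \sum_{j\in S}f_j\le\sum_{t\in I}c_{a(t)}
\end{equation}
whenever $S$ fits an interval $I$ whose last step is closing. Then
\[
  \OPT\le\Bigl(1+\sum_{m\ge0}c_m\beta^{-m}\Bigr)\ALG.
\]
\end{lemma}
\begin{proof}
Let $L$ be the set of jobs completed by an optimal schedule but not by the
algorithm, so that $\OPT\le\ALG+\sum_{j\in L}w_j$.

Fix $\theta>0$ and split $\{t:y(t)>\theta\}$ into maximal intervals. By growth,
each of them ends with a closing step. By covering, each $j\in L$ with
$w_j/f_j>\theta$ has its start window inside one of them. Applying
\eqref{eq:price} to each interval and its jobs gives
\[
  \sum_{j\in L:\ w_j/f_j>\theta}f_j\ \le\sum_{t:\ y(t)>\theta}c_{a(t)}.
\]
Integrating over $\theta\in(0,\infty)$, we obtain
\[
  \sum_{j\in L}w_j\le\sum_t c_{a(t)}\,y(t).
\]
If $a(t)=m$ and step $t+m$ completes job $i$, then $y(t)\le\beta^{-m}w_i$ by
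growth. The pair $(i,m)$ determines $t$, so the last sum is at most
$\ALG\cdot\sum_m c_m\beta^{-m}$.
\end{proof}

\section{Bounded Processing Times}

Suppose that $p_j\le k$ for all jobs, where $k\ge2$, and fix $0<\gamma\le1$.

\medskip\noindent
\textsc{The Power Algorithm} uses the rates $\beta_j=p_j^{\gamma/(p_j-1)}$, so
that $f_j=p_j^\gamma$. For $p_j=1$ the rate has no effect, and we take the
limiting value $e^\gamma$.

\begin{theorem}\label{thm:bounded}
The \textsc{Power Algorithm} has competitive ratio at most
\[
  1+k^\gamma+\frac{k-1}{\gamma\ln k}.
\]
For $k\ge3$ and $\gamma=1-2\ln\ln k/\ln k$, this is $(1+o(1))k/\ln k$.
\end{theorem}
\begin{proof}
By concavity of the logarithm, $\ln p/(p-1)$ decreases in $p$. So all rates are
at least $\beta=k^{\gamma/(k-1)}\ge1+\gamma\ln k/(k-1)$.

Set $c_0=k^\gamma$ and $c_m=1$ for $m\ge1$, and let $S$ and $I$ be as in
Lemma~\ref{lem:threshold}. A longest job $h$ of $S$ has $f_h\le k^\gamma$, and
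every job has $f_j\le p_j$. Hence $\sum_{j\in S}f_j\le k^\gamma+|I|-1$ by
Lemma~\ref{lem:fit}. The last step of $I$ has price $k^\gamma$ and the others
have price at least $1$, so \eqref{eq:price} holds. The ratio is therefore at
most $1+k^\gamma+1/(\beta-1)$. The stated choice of $\gamma$ tends to $1$ and
gives $k^\gamma=k/\ln^2k$.
\end{proof}

The algorithm in~\cite{DJN} can be run without knowing $k$. So can ours: with
$\gamma=1/2$ its rates do not involve $k$, and its ratio is at most
$(2+o(1))k/\ln k$.

\section{Identical Processing Times, upper bound}

Now suppose that $p_j=k\ge2$ for all jobs, and fix $u>1$.

\medskip\noindent
\textsc{The Uniform Rate Algorithm} gives every job the rate $\beta=u^{1/k}$, so
that every $f_j$ equals $f=u^{1-1/k}$. For $u=2$ it is the
\textsc{Conservative Algorithm} of~\cite{DJN}.

\begin{theorem}\label{thm:equal}
The \textsc{Uniform Rate Algorithm} is $(1+F_k(u))$-competitive. This ratio is
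less than $5$ for $u=2$, and equals $1+R_k$ for $u=u_k$.
\end{theorem}
\begin{proof}
Set $c_m=f$ if $k$ divides $m$, and $c_m=0$ otherwise. Let $S$ and $I$ be as in
Lemma~\ref{lem:threshold}. By Lemma~\ref{lem:fit},
\[
  |S|\le1+\lfloor(|I|-1)/k\rfloor.
\]
At least this many steps of $I$ have price $f$. Indeed, the last step does, and
so does one of any $k$ consecutive steps, because $a(t)$ falls by one per step
until it reaches $0$. Hence \eqref{eq:price} holds, and the ratio is at most
$1+f\,(1+u^{-1}+u^{-2}+\cdots)=1+F_k(u)$.
\end{proof}

\section{Identical Processing Times, lower bound}

\begin{theorem}\label{thm:equal-lb}
If all processing times equal $k\ge2$, then no online algorithm has competitive
ratio below $R_k$. In particular, none has ratio below $3\sqrt3/2$.
\end{theorem}
\begin{proof}
Let $u=u_k$ and $\beta=u^{1/k}$. Take a large integer $n$, and put
$P(x)=x(n-x)$. At each time $t=1,\dots,n-1$, unless the algorithm has already
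completed a job, the adversary releases job $t$ with deadline $t+k$ and weight
\[
  P(t)\,\beta^t.
\]
If the algorithm completes nothing, we are done. Otherwise let $t$ be the first
job it completes. This job occupies steps $t,\dots,t+k-1$, so the jobs released
are those of $1,\dots,n-1$ with index at most $t+k-1$. The earlier ones have
expired, and the later ones have missed their first step. Thus
$\ALG=P(t)\beta^t$.

For $m\ge0$ put $z_m=k-1-mk$. The adversary completes job $t+z_m$ whenever this
index lies in $\{1,\dots,n-1\}$; these jobs do not overlap. At all other indices
$P\le0$, so
\[
  \OPT\ \ge\ \beta^t\sum_{m\ge0}\beta^{z_m}P(t+z_m).
\]
Now $\beta^{z_m}=R_k\,(1-1/u)\,u^{-m}$. The numbers $(1-1/u)u^{-m}$ form a
geometric distribution on $m\ge0$, with mean $1/(u-1)=(k-1)/k$. Under this
distribution $Z=z_m$ has mean $0$, and a finite variance $V$ that depends only
on $k$. Since $P(t+Z)=P(t)+(n-2t)Z-Z^2$ and $P(t)\ge n-1$,
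\[
  \OPT\ \ge\ R_k\,\beta^t\,\mathbb{E}\,P(t+Z)
  \ =\ R_k\,\beta^t\,\bigl(P(t)-V\bigr)
  \ \ge\ R_k\Bigl(1-\frac{V}{n-1}\Bigr)\ALG.
\]
Letting $n\to\infty$ proves the theorem.
\end{proof}

\paragraph{Discussion}
Releasing overlapping jobs without slack until the algorithm finishes one is the
strategy of~\cite{Woeginger,CLTW,DJN}. In~\cite{DJN} the weights for $k=2$ are
defined by a recurrence that forces the same ratio at every step, and the work
lies in showing that they eventually become non-positive. Here the factor
$t(n-t)$ ends the sequence by construction, at a cost that vanishes as $n$
grows. This parabola is borrowed from the gambler's ruin problem, where it is
the expected duration of the game.

\section{Conclusion}

For bounded processing times, Theorems~\ref{thm:bounded}
and~\ref{thm:bounded-lb} determine the ratio up to a factor $1+o(1)$. For equal
processing times, Theorems~\ref{thm:equal} and~\ref{thm:equal-lb} use the same
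rate $\beta$ and differ by exactly $1$. That difference is the term of
Lemma~\ref{lem:threshold} which pays for jobs completed by both schedules. By
\cite{Thang} part of it can be saved when $k$ is large. We do not know whether
some algorithm is $4$-competitive for every $k$.

\appendix

\section{Bounded Processing Times, lower bound}

\begin{theorem}\label{thm:bounded-lb}
If processing times are at most $k$, where $k\ge16$, then no online algorithm
has competitive ratio below $k/\ln k$.
\end{theorem}
\begin{proof}
Put $R=k/\ln k$, $\ell=\lfloor R\rfloor$ and $\rho=R/(R-1)\ge e^{1/R}$. Let
$x_t=1$ for $t\le\ell$ and $x_t=\rho^{t-R}$ for $t>\ell$. Then
\begin{equation}\label{eq:prefix}
  x_1+\dots+x_t\ge R\rho^{t-R}\qquad\text{for all }t\ge\ell.
\end{equation}
For $t=\ell$ this is Bernoulli's inequality $(1-1/R)^{R-\ell}\le\ell/R$, and
each later increment of the right side equals $x_t$.

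At time $0$ the adversary releases a long job with weight $R$, and with
processing time and deadline $k$. For $t=1,\dots,k$, unless the algorithm has
already completed a job, it also releases at time $t-1$ a unit job with deadline
$t$ and weight $x_t$.

If the algorithm completes the $t$-th unit job, it loses the long job, and so
$\ALG=x_t$. The adversary gains at least $Rx_t$: from the long job if
$t\le\ell$, and from the unit jobs, by \eqref{eq:prefix}, if $t>\ell$.

If the algorithm completes no unit job, then $\ALG\le R$ and all $k$ unit jobs
are released. By \eqref{eq:prefix}, and since $\ln k\ge e$,
\[
  \OPT\ge R\rho^{k-R}\ge Re^{k/R-1}=Rk/e\ge R^2.\qedhere
\]
\end{proof}

\end{document}
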